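\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\bP}{\mathbb P}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\hhat}{\widehat h}
\newcommand{\bx}{\mathbf x}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\tS}{\widetilde\Sigma}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Rationality of the canonical height]{Rationality of the canonical height for almost all families of rational maps}
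\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\ge4$ and $e\ge1$ be integers, and let $f=P/Q$, where $P,Q\in\Z[t,z]$ have degree at most $e$ in $t$ and at most $d$ in $z$. For a set of pairs $(P,Q)$ of density one, we prove that every point of $\bP^1(\overline{\Q(t)})$ with infinite orbit lies in the Fatou set of $f$ at every place of the function field. For these maps, this establishes a conjecture of DeMarco and Mavraki and shows that all canonical heights are rational numbers. We also show that the canonical height of a rational function $a$ over a given number field is determined exactly by $O(1+\deg a)$ iterations.
\end{abstract}

\thanks{2020 Mathematics Subject Classification: Primary 37P30; Secondary 11G50, 37P50.}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective curve over a number field, let $k$ be its function field, and let $f\in k(z)$ have degree $d\ge2$. Call and Silverman \cite{CS} attached to each $a\in\bP^1(\overline k)$ its canonical height
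$$\hhat_f(a)=\lim_{n\to\infty}\frac{h(f^n(a))}{d^n}.$$
For maps coming from elliptic curves this limit is a rational number, because the N\'eron--Tate height can be computed by intersection theory \cite[III.9]{Sil}. It is also rational when $f$ is a polynomial (see Ingram \cite{Ing}). DeMarco and Ghioca \cite{DG} raised the question of rationality for arbitrary $f$. They showed that \emph{local} canonical heights can be irrational at points of the Julia set defined over a completion of $k$. The difficulty is to decide whether such a point can be algebraic over $k$.

DeMarco and Mavraki \cite{DM} call a point \emph{totally Fatou} if it lies in the non-archimedean Fatou set of $f$ at every place of $k$, that is, at every point of $X(\Qbar)$. They proved that totally Fatou points have rational canonical height, and that they form a dense open subset of $\bP^1(k)$ for the product topology. They conjectured \cite[Conjecture~1.3]{DM} that \emph{every point of $\bP^1(k)$ is either preperiodic or totally Fatou}, and noted that this was open even for polynomials.

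We prove this conjecture for almost all maps of degree at least $4$ over $\Q(t)$. Let $\cV_{d,e}$ be the lattice of pairs $(P,Q)$ of polynomials in $\Z[t,z]$ of degree at most $e$ in $t$ and at most $d$ in $z$. Densities in $\cV_{d,e}$ are computed by bounding the absolute values of all coefficients by a number tending to infinity.

\begin{thm}\label{main}
Let $d\ge4$ and $e\ge1$. For all $(P,Q)$ in a subset of $\cV_{d,e}$ of density one, the map $f=P/Q$ has the following property. For every finite extension $k$ of $\Q(t)$, each point of $\bP^1(k)$ is preperiodic or totally Fatou, and
$$\hhat_f(a)\in\Q\quad\text{for all }a\in\bP^1(\overline{\Q(t)}).$$
\end{thm}

The subset consists of the \emph{admissible} pairs of Definition~\ref{admissible}. At each place of bad reduction, the Julia set of an admissible map contains uncountably many power series over a number field (Lemma~\ref{leaves}). The theorem says that those with infinite orbit are transcendental.

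When the starting point is a rational function of $t$, we can say how many iterations are needed to find its height.

\begin{thm}\label{linear}
Let $f$ be as in Theorem~\ref{main} and let $L$ be a number field. There is a constant $C=C(f,L)$ such that for every $a\in\bP^1(L(t))$ with infinite orbit and every $n\ge C(1+\deg a)$,
$$\hhat_f(a)=\frac1{d^n}\left(\deg f^n(a)+\frac e{d-1}\right).$$
\end{thm}

In particular, the denominator of $\hhat_f(a)$ is at most exponential in $\deg a$. The linear bound on $n$ has the right order of magnitude (Remark~\ref{sharp}).

Although these statements concern only the places of the function field, the proofs are $p$-adic. An orbit in the Julia set must pass infinitely often through an indeterminacy point of $(t,z)\mapsto f(t,z)$, called a \emph{hole}. A sieve shows that for almost all $f$ there is a prime $p$ modulo which a critical value meets a hole transversally. We continue a Julia point analytically in the $p$-adic variable $t$, and follow it towards the parameters where its orbit meets the critical value. Along the way it acquires a square root of a linear function of $t$. Different tails of the orbit force such square roots in disjoint discs, while an algebraic function can accommodate only finitely many of them. The orbit is therefore eventually periodic modulo $p$, and comparing two primes above $p$ shows that it is finite. We use the puzzle pieces of Branner and Hubbard \cite{BH}, in the non-archimedean form introduced by Kiwi \cite{Kiwi}. Proposition~\ref{descent} is an analogue, on a covering of the parameter disc, of their comparison between parameter pieces and dynamical pieces.

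We do not prove the conjecture in full. The comparison of two primes needs a hole to have at least three preimages, which is the reason for assuming $d\ge4$. Our method also says nothing about the non-admissible maps, which include all polynomials.

Section~\ref{notation} fixes notation and defines admissible maps. Section~\ref{generic} describes the orbits which meet a hole infinitely often. In Section~\ref{reductions} we show that almost all maps are admissible, and we reduce Theorem~\ref{main} to Proposition~\ref{key}. Theorem~\ref{linear} is proved in Section~\ref{rational}, and Proposition~\ref{key} in Section~\ref{proof}.

\section{Notation}\label{notation}

\subsection{Heights}
A finite extension $k$ of $\Q(t)$ is the function field of a smooth, projective, geometrically connected curve $X$ over a number field, with a finite map $\pi:X\to\bP^1$ given by $t$. We view $a\in\bP^1(k)$ as a map $X\to\bP^1$, and set $h(a)=\deg a/\deg\pi$. We write $a_n=f^n(a)$.

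\subsection{Holes}\label{holes}
Let $P,Q$ be as above, but with coefficients in any algebraically closed field. We regard them as forms of bidegree $(e,d)$ on $\bP^1\times\bP^1$, and let $R(t)$ be their resultant with respect to $z$. If $R\ne0$, its order at $\gamma$ is the sum of the intersection multiplicities of the curves $P=0$ and $Q=0$ at the points of the line $t=\gamma$.

Suppose $\gamma$ is a simple root of $R$. Then there is a single, transversal, intersection point $(\gamma,\alpha)$. Following \cite{DeM}, we call $\alpha$ the \emph{hole} at $\gamma$. In coordinates with $\gamma=0$ and $\alpha\ne\infty$, write
$$P=(z-\alpha)P_0(z)+tP_1(t,z),\qquad Q=(z-\alpha)Q_0(z)+tQ_1(t,z).$$
The \emph{reduced map} $g=P_0/Q_0$ has degree $d-1$. Transversality means that
$$\mu(w)=\frac{P_0(\alpha)w+P_1(0,\alpha)}{Q_0(\alpha)w+Q_1(0,\alpha)}$$
is a M\"obius transformation. The value of $f(\alpha+tw+O(t^2))$ at $t=0$ is $\mu(w)$. If $x\ne g(\alpha),\infty$, the implicit function theorem solves $P=z'Q$ near $(t,z,z')=(0,\alpha,x)$ in the form
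\begin{equation}\label{inverse}
z=\alpha+t\,w(t,z'),\qquad w(0,z')=\mu^{-1}(z').
\end{equation}
We put $O^-(\alpha)=\bigcup_{j\ge0}g^{-j}(\alpha)$.

\subsection{Admissible maps}
A tilde indicates an object in characteristic $p$.

\begin{defi}\label{admissible}
A pair $(P,Q)\in\cV_{d,e}$, or the map $f=P/Q$, is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] $R$ has $2de$ distinct roots.
\item[(A2)] At each root $\gamma$, the set $g^{-1}(\alpha)$ has $d-1$ elements. The triples $(\gamma,x,x')$, with $x\ne x'$ in $g^{-1}(\alpha)$, form one orbit under $\Gal(\Qbar/\Q)$.
\item[(A3)] For some odd prime $p$, the reduction $\tilde R$ has a simple root $\tilde\gamma\in\overline\F_p$ whose hole $\tilde\alpha$ and reduced map $\tilde g$ satisfy:
\begin{enumerate}
\item[(a)] $\tilde g(\tilde\alpha)\notin O^-(\tilde\alpha)$;
\item[(b)] $O^-(\tilde\alpha)\setminus\{\tilde\alpha\}$ contains exactly one critical point $\tilde c$ of $\tilde g$; it has local degree $2$, and $\tilde g(\tilde c)=\tilde\alpha$;
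\item[(c)] the value at $\tilde\gamma$ of $\tilde f^2(\tilde c)\in\bP^1(\overline\F_p(t))$ is not in $O^-(\tilde\alpha)$.
\end{enumerate}
\end{enumerate}
\end{defi}

In a coordinate where $\tilde\alpha$ and $\tilde c$ are finite, the value in (c) is $\tilde\mu(\tilde\kappa)$, where $\tilde\kappa=\partial_t\tilde f(\tilde\gamma,\tilde c)$.

\subsection{Berkovich curves}
We use the following standard facts about a smooth projective curve $X$ over $\Cp$; see \cite{Ber}. The space $X^{\rm an}$ is compact, and each point has a basis of connected affinoid neighborhoods. A nonzero analytic function on a connected affinoid domain vanishes only at points of $X(\Cp)$. A finite map $X^{\rm an}\to\bP^{1,\rm an}$ is open and closed. We write $\zeta(\tau,r)$ for the point of $\bP^{1,\rm an}$ given by the supremum norm on the closed disc $\overline D(\tau,r)$. A statement about functions holds \emph{at $\zeta$} if it holds for their values in a complete, algebraically closed extension of the completed residue field of $\zeta$.

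\section{Orbits on the generic fiber}\label{generic}

In this section $f$ is admissible. We say that $a\in\bP^1(k)$ \emph{meets a hole} if $a(\xi)=\alpha$ for some $\xi\in X(\Qbar)$ above a root of $R$ with hole $\alpha$.

\begin{prop}\label{height}
If $a_j$ meets no hole for $j\ge n$, then $a$ is totally Fatou and
$$\hhat_f(a)=\frac1{d^n}\left(h(a_n)+\frac e{d-1}\right).$$
\end{prop}

\begin{proof}
Since $\deg R=2de$, the forms $P$ and $Q$ have no common zero with $t=\infty$. So for $j\ge n$ they have none on the graph of $a_j$, and $h(a_{j+1})=d\,h(a_j)+e$. The formula follows. At any place of $k$ and for $j\ge n$, the map $f$ sends the residue disc of $a_j$ into that of $a_{j+1}$ without increasing distances. Hence $a_n$, and with it $a$, lies in the Fatou set.
\end{proof}

Fix a root $\gamma$ of $R$, with hole $\alpha$ and reduced map $g$.

\begin{lemma}\label{adapted}
Let $x\ne x'$ be points of $g^{-1}(\alpha)$. There is an embedding $\Qbar\to\Cp$ under which $\gamma,\alpha,g$ reduce to the objects $\tilde\gamma,\tilde\alpha,\tilde g$ of {\rm(A3)}, and $x,x'$ reduce to $\tilde c$. Moreover:
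\begin{enumerate}
\item[(1)] in $O^-(\alpha)$, only $\alpha$ reduces to $\tilde\alpha$, and only $x,x'$ reduce to $\tilde c$;
\item[(2)] $g(\alpha)\notin O^-(\alpha)$, and $O^-(\alpha)\setminus\{\alpha\}$ contains no critical point of $g$;
\item[(3)] if two distinct points of $O^-(\alpha)$ have the same reduction, then their $g$-orbits merge, and the last pair of distinct iterates is $\{x,x'\}$.
\end{enumerate}
\end{lemma}

We say that such an embedding is \emph{adapted to} $\{x,x'\}$.

\begin{proof}
By Hensel's lemma, $\tilde\gamma$ lifts to a root of $R$ in $\Cp$. Its hole and reduced map reduce to $\tilde\alpha$ and $\tilde g$, and exactly two preimages of its hole reduce to $\tilde c$. The embedding now exists by (A2).

If a point of $O^-(\alpha)$ other than $\alpha$ reduced to $\tilde\alpha$, then $\tilde\alpha$ would be periodic, contrary to (a). A point of $O^-(\alpha)$ reducing to $\tilde c$ therefore lies in $g^{-1}(\alpha)$. This proves (1). The first part of (2) follows from (a). By (1) and (b), a critical point in $O^-(\alpha)\setminus\{\alpha\}$ would be $x$ or $x'$, which (A2) excludes. In (3), the two points reach $\alpha$ at the same time, by (1). Their last distinct iterates have the same image and the same reduction. This reduction is then critical for $\tilde g$, so it equals $\tilde c$.
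\end{proof}

Let $L$ be a number field over which $\gamma$, $\alpha$ and the points of $g^{-1}(\alpha)$ are defined. Since $\deg g\ge2$, the set $O^-(\alpha)$ has bounded height, so
$$\Sigma=O^-(\alpha)\cap\bP^1(L)$$
is finite. Choose coordinates with $\gamma=0$ and $\infty\notin\Sigma$. An \emph{itinerary} is a finite or infinite sequence $\bx=(x_0,x_1,\dots)$ in $\Sigma$ such that $x_{n+1}=g(x_n)$ whenever $x_n\ne\alpha$. Fix $J$ such that any $J$ consecutive terms of an itinerary include $\alpha$.

Suppose $X$ is defined over $L$ and $\xi\in X(L)$ lies above $\gamma$. If $a\in\bP^1(L(X))$ and $a_M(\xi)=\alpha$, then $(a_0(\xi),\dots,a_M(\xi))$ is an itinerary. We regard $L[[t]]$ and $L(X)$ as subrings of the completion of $L(X)$ at $\xi$.

\begin{lemma}\label{leaves}
For each infinite itinerary $\bx$ there is a series $\ell_\bx\in L[[t]]$ such that $f^n(\ell_\bx)(0)=x_n$ for all $n$. If $a$ lies in the completion at $\xi$ and $a_n(\xi)=x_n$ for $n\le M$, then
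$$a\equiv\ell_\bx\pmod{t^{\lfloor M/J\rfloor}}.$$
In particular $\ell_\bx$ is unique, and $f(\ell_\bx)=\ell_{(x_1,x_2,\dots)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{adapted}(2), each point with residue $x_{n+1}$ has a unique preimage with residue $x_n$, given by a power series over $L$. If $x_n\ne\alpha$, this inverse branch is a $t$-adic isometry. If $x_n=\alpha$, it is \eqref{inverse}, which multiplies differences by $t$ times a unit. Composing these branches gives all the assertions.
\end{proof}

We call $\ell_\bx$ a \emph{leaf}. We write $\ell_*$ for the leaf of $(\alpha,\alpha,\dots)$, which is a fixed point of $f$.

\section{Reductions}\label{reductions}

\begin{prop}\label{density}
The admissible pairs have density one in $\cV_{d,e}$.
\end{prop}

We need a supply of suitable reduced maps. Put $m=d-1$.

\begin{lemma}\label{chebotarev}
There is a set of primes $p$ of positive density for which there are $\gg p^{2m+1}$ pairs $(g,c)$, with $g\in\F_p(z)$ of degree $m$, such that:
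\begin{enumerate}
\item[(1)] $g$ has $2m-2$ distinct critical points, all in $\bP^1(\F_p)$ and with distinct images, and $c$ is one of them;
\item[(2)] the equation $g^2(x)=g(c)$ has no solution in $\bP^1(\F_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\Qbar$, consider the tuples $(g,c_1,\dots,c_{2m-2})$ in which $g$ has degree $m$ and the $c_i$ are critical points with distinct images. Let $Y$ be an irreducible component of this variety. It has dimension $2m+1$ and is stable under postcomposition by $\PGL_2$. Let $Y'\subset Y$ be the open set where no point of $g^{-1}(g(c_1))$ is a critical value. Over $Y'$, the distinct solutions of $g^2(x)=g(c_1)$ form a finite \'etale covering $Z$.

We claim that its geometric monodromy group has an element without fixed points. Fix a point of $Y$, with map $g_0$, and let $x_1,\dots,x_{m-1}$ be the points of $g_0^{-1}(g_0(c_1))$. Restrict $Z$ to the maps $M^{-1}\circ g_0$ with $M\in\PGL_2$. It becomes the disjoint union of the coverings
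$$Z_i=\{(M,x):g_0(x)=M(x_i)\}.$$
The map $M\mapsto M(x_i)$ is a fibration with connected fibers. So $Z_i$ has the same monodromy group as $g_0$, and this is $S_m$, being transitive and generated by transpositions. The divisors $\{M(x_i)=v\}$, where $v$ is a critical value of $g_0$, are irreducible and pairwise distinct. A small loop around one of them acts by a transposition on $Z_i$ and trivially on the other $Z_j$. The monodromy group thus contains $S_m^{m-1}$, which proves the claim.

Choose a number field $K$ over which $Y'$, a geometrically irreducible Galois closure of $Z\to Y'$, and its automorphisms are defined. By the Chebotarev theorem for varieties over finite fields (a consequence of the Lang--Weil estimates; see \cite{Eke}), for each large $p$ which splits completely in $K$, every conjugacy class is the Frobenius class of $\gg p^{2m+1}$ points of $Y'(\F_p)$. Apply this to a class without fixed points, and take $c=c_1$.
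\end{proof}

\begin{proof}[Proof of Proposition~\ref{density}]
Let $n=2(d+1)(e+1)$ be the rank of $\cV_{d,e}$. The tuples $(P,Q,\gamma,\alpha)$ with $P(\gamma,\alpha)=Q(\gamma,\alpha)=0$ form a vector bundle of total dimension $n$ over $\bP^1\times\bP^1$. On a dense open subset, $\gamma$ is a finite simple root of $R$, the hole $\alpha$ is finite, and $g^{-1}(\alpha)$ consists of $d-1$ finite points different from $\alpha$. The complement has dimension less than $n$. Hence (A1) and the first part of (A2) hold outside a hypersurface.

The triples in (A2) are then the fiber over $(P,Q)$ of the variety of tuples $(P,Q,\gamma,\alpha,x,x')$ with $\alpha,x,x'$ distinct and
$$Q(\gamma,\alpha)=0,\qquad (P-\alpha Q)(\gamma,z)=0\quad\text{for }z=\alpha,x,x'.$$
These four linear conditions on $(P,Q)$ are independent. So this variety is a vector bundle over an open subset of $\mathbb A^4$, and it is irreducible. Consequently (A2) holds outside a thin set, and thin sets have density zero \cite[Chapter~3]{Ser}.

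For (A3), take a large prime $p$ and a pair $(\tilde g,\tilde c)$ from Lemma~\ref{chebotarev}, and put $\tilde\alpha=\tilde g(\tilde c)$. By (2), no point $x\in\bP^1(\F_p)$ satisfies $\tilde g^j(x)=\tilde\alpha$ with $j\ge2$. So $\tilde\alpha$ is not periodic, which is (a). The $\F_p$-points of $O^-(\tilde\alpha)$ all lie in $\{\tilde\alpha\}\cup\tilde g^{-1}(\tilde\alpha)$, and (b) follows from (1).

Choose $\tilde\gamma\in\F_p$. There are $p-1$ choices for the restriction of $(\tilde P,\tilde Q)$ to $t=\tilde\gamma$ with common zero $\tilde\alpha$ and reduced map $\tilde g$. The remaining $n-2d-2$ coefficients are free. As they vary, the values of $(\tilde P_1,\tilde Q_1)$ at $\tilde c$ and at $\tilde\alpha$ are independent and uniformly distributed in $\F_p^2$. The first value determines $\tilde\kappa$. For all but a fraction $O(1/p)$ of the choices of the second, $\tilde\mu$ is invertible and
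$$\tilde\mu(\tilde\kappa)\notin\{\tilde\alpha\}\cup\tilde g^{-1}(\tilde\alpha).$$
Then $\tilde\gamma$ is a simple root and (c) holds. Each pair $(\tilde P,\tilde Q)$ is obtained a bounded number of times, so there are
$$\gg p^{2d-1}\cdot p\cdot p\cdot p^{n-2d-2}=p^{n-1}$$
residue classes which satisfy (A3) at $p$. Since $\sum1/p$ diverges over our primes, the Chinese remainder theorem shows that (A3) holds on a set of density one.
\end{proof}

Given an adapted embedding, write $\tS$ for the reduction of $\Sigma$, and $\tilde\bx$ for the termwise reduction of an itinerary. The main work lies in the next statement.

\begin{prop}\label{key}
Let $f$ be admissible, let $\gamma,L,X,\xi$ be as in Section~\ref{generic}, and fix an adapted embedding. Then the set
$$\{\tilde\bx:\ \ell_\bx\in L(X)\text{ and }\tilde x_0=\tilde c\}$$
is finite.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Proposition~\ref{key}]
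By Proposition~\ref{density}, we may assume that $f$ is admissible. Preperiodic points have height $0$. By Proposition~\ref{height}, it suffices to show that $a$ is preperiodic if $a_n(\xi)=\alpha$ for infinitely many $n$, where $\xi$ lies above a root $\gamma$ with hole $\alpha$.

Enlarge the field of constants to a field $L$ as in Section~\ref{generic}. Then $x_n=a_n(\xi)$ defines an infinite itinerary, and $a_n$ is the leaf of its tail $\bx^{(n)}=(x_n,x_{n+1},\dots)$. If some tail is constant, then $a$ is a preimage of $\ell_*$ and we are done. Otherwise, there is $x\in g^{-1}(\alpha)$ for which the set $I=\{n:x_n=x\}$ is infinite.

Since $d\ge4$, there are two further points $x',x''\in g^{-1}(\alpha)$. Choose embeddings adapted to $\{x,x'\}$ and to $\{x,x''\}$. By Proposition~\ref{key}, the tails $\bx^{(n)}$ with $n\in I$ have finitely many reductions under each embedding. By Lemma~\ref{adapted}(3), a point of $\Sigma$ is determined by its two reductions. Hence two of these tails are equal, and $a$ is preperiodic by Lemma~\ref{leaves}.
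\end{proof}

\section{The case of a rational starting point}\label{rational}

We begin with some facts which are also needed for an arbitrary curve $X$. Fix $\gamma$, $L$ and an adapted embedding, and write $|\cdot|$ for the $p$-adic absolute value. Translate $t$ so that $\gamma=0$, and change $z$ by a $p$-integrally invertible M\"obius map so that $\infty\notin\tS$. For $\omega\in\tS$, choose $\beta_\omega\in\Sigma$ reducing to $\omega$, and let
$$B(\omega)=\{z:|z-\beta_\omega|<1\}.$$
Discs are taken in any complete, algebraically closed extension of $\Cp$.

A \emph{chart} on a disc $|z-\beta|<1$ is a power series in $t$ and $z-\beta$ with integral coefficients, in which the coefficient of $z-\beta$ is a unit. For each $|t|<1$, a chart maps the disc isometrically onto an open disc of radius $1$ which does not depend on $t$. Its inverse is again a chart.

\begin{lemma}\label{normal}
For $0<|t|<1$, the map $f$ has the following description.
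\begin{enumerate}
\item[(O)] If $\omega\ne\tilde\alpha,\tilde c$, then $f$ is a chart from $B(\omega)$ onto $B(\tilde g(\omega))$.
\item[(H)] For each $\omega\in\tS$ there is a chart $w_\omega$ on $B(\omega)$ such that the unique preimage in $B(\tilde\alpha)$ of $z'\in B(\omega)$ is $\alpha+t\,w_\omega(t,z')$.
\item[(C)] On $B(\tilde c)$ we have $f(z)=v(t)+y(t,z)^2$, where $y$ is a chart onto $|y|<1$, and
$$v(t)=\alpha+\delta+t\kappa(t),\qquad 0<|\delta|<1,$$
with $\kappa$ an integral power series.
\end{enumerate}
The numbers $u_\omega=w_\omega(0,\beta_\omega)-\kappa(0)$ are units with distinct reductions.
\end{lemma}

\begin{proof}
We use the implicit function theorem over the integers of a finite extension of $\Q_p$. Statement (O) follows from (b), and (H) follows from (a) as in \eqref{inverse}. For (C), note that $\partial_z^2f$ is a unit on $B(\tilde c)$, since $p$ is odd. So there is a unique critical point $c(t)\in B(\tilde c)$, and it is an integral series. With $v=f(c)$ we have $f-v=(z-c)^2U$ for a unit $U$, and we take $y=(z-c)\sqrt U$. We have $\delta\ne0$ because $\alpha$ is not a critical value of $g$. Finally, $u_\omega$ reduces to $\tilde\mu^{-1}(\omega)-\tilde\kappa$, which is nonzero by (c).
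\end{proof}

We refer to the three cases as ordinary, hole and critical steps, and we abbreviate $y(t,z)$ to $y(z)$. If $z\in B(\tilde\alpha)$ and $f(z)\in B(\omega)$, then
\begin{equation}\label{difference}
z-v=t\varphi-\delta,\qquad\text{where }\varphi=w_\omega(t,f(z))-\kappa(t),
\end{equation}
and
\begin{equation}\label{phi}
|\varphi-u_\omega|\le\max\{|t|,|f(z)-\beta_\omega|\}<1.
\end{equation}

We say that $z$ \emph{survives $n$ steps} if $f^j(z)\in B(\omega_j)$ for $0\le j\le n$, for some $\omega_j\in\tS$. In that case $z$ \emph{follows} $(\omega_0,\dots,\omega_n)$. We say that $z$ \emph{escapes} if it fails to survive $n$ steps for some $n$.

\begin{lemma}\label{eta}
For each $\rho_0<1$ there is $\eta<1$ such that, if $0<|t|\le\rho_0$ and $z\in B(\omega)$ survives $J$ steps, then $|z-\beta_\omega|\le\eta$.
\end{lemma}

\begin{proof}
Let $j<J$ be least with $f^j(z)\in B(\tilde\alpha)$. By (H), $|f^j(z)-\alpha|\le\rho_0$. We recover $z$ by fewer than $J$ inverse steps of type (O) or (C). Each of these takes a closed disc of radius less than $1$ about $\beta_{\omega'}$ into another such disc, uniformly for $|t|\le\rho_0$.
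\end{proof}

Take $\eta\ge|\delta|^{1/2}$ as in Lemma~\ref{eta} for $\rho_0=|\delta|^{1/2}$, and fix $\rho\in p^\Q$ with $\eta<\rho<1$. Put $t=\delta s$, and consider the affinoid
$$U=\{|s|\le\rho^{-1},\ |1-u_\omega s|\ge\rho\text{ for all }\omega\in\tS\}.$$
On $U$ we have $|t|\le|\delta|^{1/2}$. Let
$$\cA=\mathcal O(U)\big[\sqrt{1-u_\omega s}:\omega\in\tS\big],\qquad \nu=\#\tS.$$
The reductions of the functions $1-u_\omega s$ are independent modulo squares in $\overline\F_p(s)$. Hence $\cA$ is a domain, Galois over $\mathcal O(U)$ with group $\{\pm1\}^\nu$, and the Gauss norm in $s$ extends uniquely to an absolute value $\|\cdot\|$ on $\cA$. Expansion at $s=0$ embeds $\cA$ in $\Cp[[s]]$.

\begin{prop}\label{extension}
Let $\bx$ be an infinite itinerary, let $\omega_j=\tilde x_j$, and let $z_j=f^j(\ell_\bx)$.
\begin{enumerate}
\item[(1)] If $x_j=\alpha$ for all large $j$, then $z_j\in\cA$ for all $j$, and $z_j-\beta_{\omega_j}$ has supremum norm at most $\eta$. If moreover $\omega_j=\tilde c$, then $\|\sigma z_j-z_j\|=|\delta|^{1/2}$ for some $\sigma\in\{\pm1\}^\nu$.
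\item[(2)] In general, each $z_j$ converges on $|t|<|\delta|$, and takes its values there in $B(\omega_j)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), we use descending induction on $j$ to show that $z_j$ belongs to $\cA$ and takes its values in $B(\omega_j)$. The bound by $\eta$ then follows at each stage from Lemma~\ref{eta}. For large $j$ we have $z_j=\ell_*$, which is an integral series in $t$ by (H). Ordinary and hole steps are substitutions into charts. Suppose $\omega_j=\tilde c$, and put $u=u_{\omega_{j+2}}$. By \eqref{difference} and \eqref{phi},
$$z_{j+1}-v=-\delta(1-us)\left(1-\frac{s\theta}{1-us}\right)$$
for some $\theta\in\cA$ of supremum norm at most $\eta$. Since $|s/(1-us)|\le\rho^{-1}$ on $U$ and $p$ is odd, the last factor has a square root $1+\epsilon\in\cA$, where $\epsilon$ has supremum norm less than $1$. Thus
$$y(z_j)=\pm\sqrt{-\delta}\,\sqrt{1-us}\,(1+\epsilon)\in\cA,$$
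which completes the induction. If $\sigma$ changes the sign of $\sqrt{1-us}$, then $\|\sigma y(z_j)-y(z_j)\|=|\delta|^{1/2}$. Since $y$ is an isometry, (1) follows.

By (1), when $\bx$ is eventually constant, all coefficients of $z_j-\beta_{\omega_j}\in\Cp[[s]]$ have absolute value at most $\eta$. By Lemma~\ref{leaves}, every leaf is a $t$-adic limit of such leaves. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
We may enlarge $L$. Fix a root $\gamma$, and put $D=\deg a$ and $x_j=a_j(\gamma)$. By Proposition~\ref{height}, it suffices to show that $x_M=\alpha$ implies $M\ll D+1$. Implied constants depend only on $f$ and $L$.

If $x_0=\dots=x_j=\alpha$, then $a\equiv\ell_*\pmod{t^j}$ by \eqref{inverse}. So the nonzero rational function $P(t,a)-aQ(t,a)$ vanishes to order at least $j$, and $j\le e+(d+1)D$. We may therefore assume that there is a least $n<M$ with $x_n\in g^{-1}(\alpha)$, and then
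\begin{equation}\label{n}
n\le e+(d+1)D+J.
\end{equation}
From a fixed finite list of adapted embeddings, choose one with $\tilde x_n=\tilde c$.

Let $\ell\in\cA$ be the leaf of $(x_0,\dots,x_M,\alpha,\alpha,\dots)$. Its first $n$ steps are ordinary or hole steps, whose inverses multiply distances by $1$ or by $\|t\|=|\delta|$. By Proposition~\ref{extension}(1), there is $\sigma$ with
$$\|\sigma\ell-\ell\|\ge|\delta|^{n+1}.$$
Write $a=A/B$, with $A,B\in\Cp[s]$ of degree at most $D$ and $\max\{\|A\|,\|B\|\}=1$, and put $G=A-B\ell$. If $\|B\|<1$, then $\|G\|=1$. Otherwise $\|G\|\ge\|\sigma G-G\|\ge|\delta|^{n+1}$. So the norm $H\in\mathcal O(U)$ of $G$ satisfies
$$\|H\|\ge|\delta|^{2^\nu(n+1)},\qquad \sup_U|H|\le\rho^{-2^\nu D}.$$
By Lemma~\ref{leaves}, $H$ vanishes at $s=0$ to order at least $\lfloor M/J\rfloor$.

The function $\psi=s^{-\nu-1}\prod_\omega(1-u_\omega s)$ has $\|\psi\|=1$, and $|\psi|=\rho$ at every boundary point of $U$. With $q=\lfloor M/(J(\nu+1))\rfloor$, the product $H\psi^q$ is analytic on $U$. The maximum principle gives
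$$|\delta|^{2^\nu(n+1)}\le\|H\psi^q\|\le\rho^{\,q-2^\nu D}.$$
Hence $M\ll n+D+1$, and \eqref{n} finishes the proof.
\end{proof}

\begin{remark}\label{sharp}
Suppose $L$ contains a root $\gamma$, normalized to be $0$. Let $a$ be a polynomial of degree $D+1$ congruent to $\ell_*$ modulo $t^{D+1}$. For large $D$ it has infinite orbit, since preperiodic points have bounded height. Yet $a_0,\dots,a_D$ all meet a hole, so the formula of Theorem~\ref{linear} fails for $n\le D$.
\end{remark}

\section{Proof of the main result}\label{proof}

It remains to prove Proposition~\ref{key}. We keep the notation of Lemma~\ref{normal}, regard $X$ as a curve over $\Cp$, and put
$$X^\circ=\{\zeta\in X^{\rm an}:0<|t|<1\text{ at }\zeta\}.$$
For a meromorphic function on $X^\circ$, the set where it follows $(\omega_0,\dots,\omega_n)$ is open. By Lemma~\ref{eta}, this set contains the closure of the set where the function follows any extension $(\omega_0,\dots,\omega_{n+J})$. Consequently, \emph{following a given infinite sequence is a closed condition on $X^\circ$, and escaping is an open condition}.

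Fix for the moment a value of $t$. Let $z\in B(\omega_0)$, and let $E\subset B(\omega_1)$ be a disc of radius $r$ containing $f(z)$. By Lemma~\ref{normal}, the set $f^{-1}(E)\cap B(\omega_0)$ consists of one or two discs. We call the one containing $z$ the \emph{pullback} of $E$. Its radius is
\begin{equation}\label{radii}
\begin{cases}
r&\text{at an ordinary step},\\
|t|\,r&\text{at a hole step},\\
r/|y(z)|&\text{at a critical step with }v\notin E,\\
\sqrt r&\text{at a critical step with }v\in E.
\end{cases}
\end{equation}
In the first three cases, $f$ maps the pullback bijectively onto $E$ and multiplies all distances by the same factor. There are two discs only in the third case; they are exchanged by $y\mapsto-y$, and their radius is at most $\sqrt r$.

If $z$ follows $(\omega_0,\dots,\omega_n)$, its \emph{piece of depth $n$} is the disc $E_n(z)$ obtained by pulling back $B(\omega_n)$ along its orbit. There are finitely many pieces of each depth. We write $z\sim_nz'$ if $z$ and $z'$ lie in the same piece of depth $n$. For $n\ge1$, this holds exactly when $z,z'$ lie in the same $B(\omega)$, $f(z)\sim_{n-1}f(z')$, and, if $\omega=\tilde c$,
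$$v\sim_{n-1}f(z)\qquad\text{or}\qquad|y(z)-y(z')|<|y(z)|.$$
By induction, for meromorphic functions $z,z'$ the relation $z\sim_nz'$ defines an open subset of $X^\circ$.

\begin{lemma}\label{shrink}
If $v$ does not survive $N$ steps, then every piece of depth $n$ has radius at most $|t|^{2^{-N-1}\lfloor n/J\rfloor}$.
\end{lemma}

\begin{proof}
A piece of depth $J$ has radius at most $|t|^{1/2}$. Indeed, at its first hole step the radius is at most $|t|$, and at most one critical step comes before that. Now pull back the pair $E_J(f^n(z))\subset E_0(f^n(z))$ to $E_{n+J}(z)\subset E_n(z)$. By \eqref{radii}, the logarithm of the ratio of the two radii is preserved, except at critical steps where the larger disc contains $v$. At those steps it is divided by at most $2$. There are at most $N$ of them, since $v$ lies in no piece of depth $N$ or more. So increasing the depth by $J$ multiplies the radius by at most $|t|^{2^{-N-1}}$.
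\end{proof}

From now on $a=\ell_\bx\in L(X)$ is a leaf with $\tilde x_0=\tilde c$. We put $\omega_n=\tilde x_n$, and let $Y\subset X^\circ$ be the closed set where $a$ follows $(\omega_n)_{n\ge0}$. The next result provides the analytic continuation.

\begin{prop}\label{open}
Let $\zeta\in Y$ be a point outside $X(\Cp)$ at which $v$ escapes. Then $Y$ contains a neighborhood of $\zeta$.
\end{prop}

\begin{proof}
Choose $N$ such that, near $\zeta$, the point $v$ does not survive $N$ steps. For each $n$, let $b_n$ be the first of $a_0,a_1,\dots$ which satisfies $b_n\sim_{N+1}a_n$ at $\zeta$. Only finitely many functions occur among the $b_n$. The conditions
$$b_n\in B(\omega_n),\qquad f(b_n)\sim_Nb_{n+1}\qquad(n\ge0)$$
are therefore finitely many open conditions, and they hold at $\zeta$. Choose a connected affinoid neighborhood $V\subset X^\circ$ of $\zeta$ on which they all hold and on which $v$ does not survive $N$ steps.

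At each point of $V$, the piece $E_N(b_{n+1})$ omits $v$. So $f$ has an inverse branch
$$T_n:E_N(b_{n+1})\longrightarrow E_{N+1}(b_n)\subset E_N(b_n),$$
which takes pieces of depth $j\ge N$ to pieces of depth $j+1$. If $z\in\mathcal O(V)$ satisfies $z\sim_Nb_{n+1}$ on $V$, then $T_n(z)\in\mathcal O(V)$. This is clear at ordinary and hole steps. At a critical step,
$$y(T_n(z))=y(b_n)\left(1+\frac{z-f(b_n)}{f(b_n)-v}\right)^{1/2},$$
and the fraction has absolute value less than $1$ everywhere on the compact set $V$.

For $M>n$, put $z_{n,M}=T_n\circ\dots\circ T_{M-1}(b_M)\in\mathcal O(V)$. We have $z_{n,M}\sim_{N+M-n}z_{n,M+1}$ on $V$. By Lemma~\ref{shrink}, $z_{n,M}$ converges uniformly to some $z_n\in\mathcal O(V)$ with values in $B(\omega_n)$. At $\zeta$ we have $T_j(a_{j+1})=a_j$ for all $j$, and so $z_{n,M}\sim_{N+M-n}a_n$. Hence $z_n=a_n$ at $\zeta$. Since $\zeta\notin X(\Cp)$ and $V$ is connected, $z_n=a_n$ on $V$. Thus $V\subset Y$.
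\end{proof}

For an element $z$ of a valued extension of $\Cp$, put
$$\osc(z)=\inf_{\beta\in\Cp}|z-\beta|.$$
An integral power series $\Psi$ satisfies $\osc(\Psi(t,z))\le\max\{\osc(t),\osc(z)\}$ on its open polydisc. We also have
\begin{equation}\label{square}
\osc(z^2)\ge\osc(z)\cdot\max\{\osc(z),|z|\}.
\end{equation}
Indeed, both factors of $z^2-\beta^2$ have absolute value at least $\osc(z)$, and the larger one has absolute value at least $|2z|=|z|$.

Let $Z\subset Y$ be the set of points at which
$$|t|=|\delta|\qquad\text{and}\qquad|a_1-v|\le\osc(t).$$
The second condition says that $|a_1-v|\le|t-\tau|$ for all $\tau\in\Cp$, so $Z$ is compact. We show next that on $Z$ the function $a_1-v$ behaves like a linear function of $t$, as long as $v$ escapes.

\begin{prop}\label{descent}
Let $\zeta\in Z$ be a point at which $v$ escapes, and let $r$ be the value of $\osc(t)$ at $\zeta$. Then $r>0$, and the following hold at $\zeta$.
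\begin{enumerate}
\item[(1)] There are $u,\tau\in\Cp$, with $|u|=1$ and $|\tau|=|\delta|$, such that
$$|a_1-v-u(t-\tau)|<|t-\tau|=r.$$
\item[(2)] If $v$ survives $N$ steps, then it follows $(\omega_1,\dots,\omega_{N+1})$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $v$ escapes and $a_1$ does not, we have $0<|a_1-v|\le r\le|t|$. Put $r_1=r$. As long as $r_j<1$, let $r_{j+1}$ be
$$r_j,\qquad r_j/|t|,\qquad\text{or}\qquad r_j\max\{r_j,|y(a_j)|\},$$
according as the step from $a_j$ is an ordinary, a hole or a critical step. Write $\Delta_j=\overline D(a_j,r_j)$. Then $f(\Delta_j)=\Delta_{j+1}$ whenever $r_{j+1}<1$. Since $v\in\Delta_1$ escapes, there is a first index $q\ge2$ with $r_q\ge1$.

\begin{claim}\label{growth}
We have $r_j>r$ for $2\le j\le q$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{growth}]
Since $\omega_1=\tilde\alpha$, we have $r_2=r/|t|>r$. Suppose that $j>2$ is least with $r_j\le r$. Radii decrease only at critical steps, so $\omega_{j-1}=\tilde c$. Put
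$$\lambda=\max\{r,|a_j-v|\}=\max\{r,|y(a_{j-1})|^2\}<1.$$
The inequality $r_j\le r$ gives $r_{j-1}^2\le r$ and $r_{j-1}|y(a_{j-1})|\le r$. Therefore
\begin{equation}\label{lambda}
r_{j-1}\sqrt\lambda\le r.
\end{equation}
Pull back $F_j=\overline D(v,\lambda)\supset\Delta_j$ along the orbit of $a$. This gives discs $F_i\supset\Delta_i$ of radius $\lambda_i$ for $1\le i<j$, with $\lambda_{j-1}=\sqrt\lambda$. Let $i<j$ be the largest index with $\omega_{i-1}=\tilde c$ and $v\in F_i$. It exists, because $i=1$ qualifies. By maximality, the map $f^{j-1-i}:F_i\to F_{j-1}$ multiplies all distances by the same factor. Using \eqref{lambda} and $r_i\ge r$, we obtain
$$\lambda_i=\frac{r_i\sqrt\lambda}{r_{j-1}}\ge\frac{r_i\lambda}r\ge\lambda.$$
Both $F_i$ and $F_j$ contain $v$, so $f^{j-i}(F_i)=F_j\subset F_i$. Then $v$ never escapes, a contradiction.
\end{proof}

Let $z_1\in\Delta_1$ and $z_j=f^{j-1}(z_1)$, so that $z_j\in\Delta_j\subset B(\omega_j)$ for $j<q$. \emph{Assume that $z_q\in B(\omega)$ for some $\omega\in\tS$.} We show by descending induction that
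\begin{equation}\label{oscillation}
\osc(z_j)<r_j\qquad(2\le j\le q).
\end{equation}
For $j=q$ we have $\osc(z_q)<1\le r_q$. At an ordinary step, $\osc(z_j)\le\max\{r,\osc(z_{j+1})\}$. At a hole step, $\osc(z_j)\le\max\{r,|t|\osc(z_{j+1})\}$. Both bounds are less than $r_j$, by Claim~\ref{growth} and the inductive hypothesis. At a critical step,
$$\osc(y(z_j)^2)=\osc(z_{j+1}-v)<r_{j+1}=r_j\max\{r_j,|y(z_j)|\}.$$
By \eqref{square} we get $\osc(y(z_j))<r_j$, and hence $\osc(z_j)<r_j$. This proves \eqref{oscillation}.

Now write $z_1-v=t\varphi-\delta$ as in \eqref{difference}. By \eqref{oscillation} we have $\osc(\varphi)<r_2=r/|t|\le1$, and $|\varphi|=1$ by \eqref{phi}. Choose a unit $u\in\Cp$ with $|\varphi-u|<r/|t|$, and put $\tau=\delta/u$. Then
\begin{equation}\label{linearize}
|z_1-v-u(t-\tau)|<r\le|t-\tau|.
\end{equation}
In particular $|t-\tau|=|z_1-v|\le r$, so both are equal to $r$.

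Taking $z_1=a_1$ proves (1). For $z_1=v$, inequality \eqref{linearize} is impossible, so the assumption on $z_q$ must fail. Thus $v$ follows $(\omega_1,\dots,\omega_{q-1})$ and survives no further step. This proves (2).
\end{proof}

Call a disc $\overline D(\tau,r)$ \emph{even} if $r\notin p^\Q$ and if, for some point of $X^{\rm an}$ above $\zeta(\tau,r)$, the number $\sqrt r$ lies in the value group.

\begin{lemma}\label{even}
There is a finite subset of $\Cp$ which meets every even disc.
\end{lemma}

\begin{proof}
Let $E$ be the Galois closure of $\Cp(X)$ over $\Cp(t)$. For each involution $\sigma$ in its Galois group, write $E=E^\sigma(\sqrt{\phi_\sigma})$ with $\phi_\sigma\in E^\sigma$. Choose a nontrivial relation $\sum_ic_{\sigma,i}\phi_\sigma^i=0$ with $c_{\sigma,i}\in\Cp[t]$. We show that the set of roots of the nonzero $c_{\sigma,i}$ has the required property.

Given an even disc, extend the corresponding absolute value to $E$. On $\Cp(t)$, its value group is $p^\Q r^\Z$ and its residue field is $\overline\F_p$. The ramification index is even, so the decomposition group contains an involution $\sigma$. Then $\phi_\sigma$ is not a square in the completion of $E^\sigma$. Since the residue field is $\overline\F_p$ and $p$ is odd, Hensel's lemma gives $|\phi_\sigma|\notin p^\Q$. Two nonzero terms of the relation have the same absolute value, so $|c_{\sigma,i}|\notin p^\Q$ for some nonzero $c_{\sigma,i}$. This polynomial must have a root in $\overline D(\tau,r)$.
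\end{proof}

\begin{prop}\label{disc}
For every $N\ge1$ there is an even disc, contained in $|t|=|\delta|$, at each point of which $v$ follows $(\omega_1,\dots,\omega_{N+1})$.
\end{prop}

\begin{proof}
Let $Z_N\subset Z$ be the compact set where $v$ does not survive $N$ steps. We first check that it is nonempty. Let $W$ be the connected component of $\{|t|<|\delta|\}\subset X^{\rm an}$ which contains $\xi$. By Proposition~\ref{extension}(2) and the identity principle, $W\cap X^\circ\subset Y$. Since $W$ maps onto the disc $|t|<|\delta|$, its closure contains a point $\zeta_0$ above $\zeta(0,|\delta|)$, and $\zeta_0\in Y$. At $\zeta_0$ we have $|t|=\osc(t)=|\delta|$. By \eqref{difference} and \eqref{phi}, every $z\in B(\tilde\alpha)$ which survives one step there satisfies $|z-v|=|\delta|$. Applied to $a_1$, this gives $\zeta_0\in Z$. It also shows that $v$ does not survive one step, so $\zeta_0\in Z_N$.

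Choose $\zeta\in Z_N$ at which $|a_1-v|$ is minimal, and let $r,u,\tau$ be given by Proposition~\ref{descent}. Since $|t-\tau|=\osc(t)=r>0$, we have $\pi(\zeta)=\zeta(\tau,r)$. By Proposition~\ref{open}, there is an open neighborhood $V\subset Y$ of $\zeta$. After shrinking it, we may assume that $v$ escapes on $V$ and that
$$|a_1-v-u(t-\tau)|<|t-\tau|\quad\text{on }V.$$
As $\pi$ is open, $V$ contains a point $\zeta'$ above $\zeta(\tau,r')$ for some $0<r'<r$ with $r'\notin p^\Q$. At $\zeta'$ we have $|t|=|\delta|$ and
$$|y(a)|^2=|a_1-v|=r'=\osc(t).$$
So $\Delta=\overline D(\tau,r')$ is even, and $\zeta'\in Z$. By minimality, $\zeta'\notin Z_N$. Proposition~\ref{descent}(2) now shows that $v$ follows $(\omega_1,\dots,\omega_{N+1})$ at $\zeta(\tau,r')$.

Finally, we show by induction on $j\le N$ that $f^j(v)$ is analytic on $\Delta$, with values in $B(\omega_{j+1})$. This is clear for $j=0$, and it is preserved by ordinary and critical steps. At a hole step, the function $(f^j(v)-\alpha)/t$ is analytic on $\Delta$. At $\zeta(\tau,r')$ it lies in the open disc which is the image of the chart $w_{\omega_{j+2}}$. By the maximum principle, it does so on all of $\Delta$. Applying the inverse chart completes the induction.
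\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Take finitely many distinct sequences in the set under consideration. They all begin with $\tilde c$, so for large $N$ their segments $(\omega_1,\dots,\omega_{N+1})$ are distinct. The even discs which Proposition~\ref{disc} attaches to them are then pairwise disjoint. By Lemma~\ref{even}, their number is bounded in terms of the covering $\pi$ alone. This proves Proposition~\ref{key}, and with it Theorem~\ref{main}.
\end{proof}

\end{document}
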